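\documentclass[preprint,1p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\id}{id}

\begin{document}

\begin{frontmatter}
\title{A short proof that weak braces give set-theoretic solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catino, Mazzotta, Miccoli, and Stefanelli proved that, for every weak brace $(S,+,\circ)$, the map
\begin{align*}
    r(a,b)=\left(a\circ\left(a^-+b\right),\ \left(a^-+b\right)^-\circ b\right)
\end{align*}
is a set-theoretic solution of the Yang-Baxter equation. We give a short proof of this theorem directly from the axioms. It rests on a closed formula for $(\id_S\times r)(r\times\id_S)$, from which both sides of the equation can be read off. In addition, we recover the complete regularity of $r$.
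\end{abstract}
\end{frontmatter}

\section*{Introduction}

The Yang-Baxter equation goes back to the works of Yang \cite{Ya67} and Baxter \cite{Ba72}, and its study on sets was proposed by Drinfel'd \cite{Dr92}. For a set $S$ and a map $r:S\times S\to S\times S$, put $r_1:=r\times\id_S$ and $r_2:=\id_S\times r$. One calls $r$ a \emph{solution} when the braid relation
\begin{align*}
    r_1r_2r_1=r_2r_1r_2
\end{align*}
holds on $S\times S\times S$.

Many solutions come from the braces of Rump \cite{Ru07} and the skew braces of Guarnieri and Vendramin \cite{GuVe17}. Replacing the two groups of a skew brace by inverse semigroups, Catino, Mazzotta, Miccoli, and Stefanelli arrived at \emph{weak braces}. Their main result \cite[Theorem 11]{CMMS22} states that, for any weak brace $(S,+,\circ)$, the \emph{map associated to $S$},
\begin{align}\label{map}
    r(a,b)=\left(a\circ\left(a^-+b\right),\ \left(a^-+b\right)^-\circ b\right),
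\end{align}
is a solution. Their proof follows the scheme used for groups by Lu, Yan, and Zhu \cite{LYZ00}. Writing $r(a,b)=(\lambda_a(b),\rho_b(a))$, they split the braid relation into three identities, one for each component. The outer two follow once it is shown that $\lambda$ is a homomorphism, $\rho$ is an anti-homomorphism, and $\lambda_a(b)\circ\rho_b(a)=a\circ b$. In a group the middle identity then follows by cancellation, but in a weak brace it takes a separate computation. Altogether, the argument relies on seven preliminary statements.

The theorem was later extended to weak $\star$-braces by Liu and Wang \cite{LiWa24}, and to a class of inverse braces by Catino, Mazzotta, and Tieni \cite[Section 4]{CMT26}, who prepare their result with the analogues of the same three properties. When $(S,\circ)$ is a Clifford semigroup, $S$ is a strong semilattice of skew braces and $r$ decomposes accordingly \cite{CMS24}, but this description does not cover all weak braces.

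\smallskip

The purpose of this note is to give a simpler proof for arbitrary weak braces. After two short lemmas, we show that
\begin{align*}
    r_2r_1(a,b,c)=\left(p,\ p^-\circ q,\ q^-\circ a\circ b\circ c\right),
    \qquad p=\lambda_a(b),\quad q=\lambda_a(b\circ c).
\end{align*}
Applying $r_1$ afterwards replaces $p$ by $-\lambda_a(b)+\lambda_a(b\circ c)$, while applying $r_2$ beforehand replaces $p$ by $\lambda_a(-b+b\circ c)$. Neither changes $q$ or $a\circ b\circ c$. Thus, the braid relation reduces to the additivity of $\lambda_a$, which is immediate from the axioms. The middle component requires no separate treatment, and the fact that $\rho$ is an anti-homomorphism is not needed.

For groups, the ideas behind this formula are known. It expresses one of the axioms of a braiding operator in \cite{LYZ00}, and it describes a triple through its partial products, here $p$, $q$, and $a\circ b\circ c$, as in Shibukawa's correspondence between dynamical Yang-Baxter maps and ternary systems \cite{Sh07} (see also \cite{FeSh25}). Those settings allow cancellation. Our contribution is to derive the formula in a few lines without it, and to use it in place of the three component identities.

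\smallskip

Sections \ref{sec:basics} and \ref{sec:braid} contain the whole proof, which assumes only the elementary rules of inverse semigroups. Finally, in Section \ref{sec:regular} we deduce from the same lemmas the companion result \cite[Theorem 13]{CMMS22} that $r$ is completely regular. Results of \cite{CMMS22} are numbered as in the journal version.

\bigskip

\section{Basics on weak braces}\label{sec:basics}

In this section, we fix the notation and derive from the axioms the few identities that we need.

\medskip

A semigroup $(S,\circ)$ is \emph{inverse} if every $a\in S$ has exactly one $a^-\in S$ with $a\circ a^-\circ a=a$ and $a^-\circ a\circ a^-=a^-$. We freely use the following standard rules, see \cite[Section 5.1]{Ho95}: $(a^-)^-=a$ and $(a\circ b)^-=b^-\circ a^-$; the elements $a\circ a^-$ are idempotent; idempotents commute with each other and are their own inverses; homomorphisms preserve inverses. In an inverse semigroup $(S,+)$, not necessarily commutative, the inverse of $a$ is written $-a$, so that $-(a+b)=-b-a$.\\
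\textbf{Convention.} Products are evaluated before sums and signs. In particular, $-a\circ b$ stands for $-(a\circ b)$. Maps are composed from right to left.

\begin{defin}[Definition 5, \cite{CMMS22}]
A \emph{weak brace} is a triple $(S,+,\circ)$ in which $(S,+)$ and $(S,\circ)$ are inverse semigroups and
\begin{align}\label{axioms}
    a\circ(b+c)=a\circ b-a+a\circ c
    \qquad\text{and}\qquad
    a\circ a^-=-a+a,
\end{align}
for all $a,b,c\in S$.
\end{defin}

In a weak brace $S$, set $\lambda_a(b):=-a+a\circ b$. Adding $-a$ on the left of the first axiom shows that $\lambda_a$ is an endomorphism of $(S,+)$, and so $\lambda_a(-b)=-\lambda_a(b)$. Moreover,
\begin{align}\label{lambda}
    a\circ\left(a^-+b\right)=-a+a-a+a\circ b=\lambda_a(b).
\end{align}

The first identity below is contained in \cite{CMMS22}. For skew braces, the second one is a form of the distributivity over $x-y+z$ studied in \cite{Br19}. The third one appears as condition (II) in \cite{CMT26}.

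\begin{lemma}\label{le:basic}
Let $S$ be a weak brace and $a,b,c\in S$. Then:
\begin{enumerate}
    \item $a-a+a\circ b=a\circ b$,
    \item $\lambda_a(-b+c)=-\lambda_a(b)+\lambda_a(c)=-a\circ b+a\circ c$,
    \item $\lambda_a(b)\circ\lambda_a(b)^-=(a\circ b)\circ(a\circ b)^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
$1.$ \ The element $e:=a\circ(b-b)-a$ satisfies $e+e=a\circ(b-b+b-b)-a=e$. Hence $e=-e=a-a\circ(b-b)$, which gives $a-a+e=e$. It remains to note that $a\circ b=a\circ(b-b+b)=e+a\circ b$.\\
$2.$ \ Since $\lambda_a$ is an endomorphism, $1.$ yields
\begin{align*}
    \lambda_a(-b+c)=-\lambda_a(b)+\lambda_a(c)=-a\circ b+a-a+a\circ c=-a\circ b+a\circ c.
\end{align*}
$3.$ \ Take $c=b$ in the last equality of $2.$ and apply the second axiom to both sides.
\end{proof}

\medskip

The only role of the next lemma in the main proof is to rewrite the second component of \eqref{map}. Both of its assertions are due to \cite{CMMS22}, and we prove them directly.

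\begin{lemma}\label{le:form}
Let $S$ be a weak brace, $r$ the map \eqref{map}, and $a,b\in S$. Then, $a-a=-a+a$ and
\begin{align}\label{form}
    r(a,b)=\left(\lambda_a(b),\ \lambda_a(b)^-\circ a\circ b\right).
\end{align}
\end{lemma}
\begin{proof}
For $b=a^-$, Lemma \ref{le:basic}-$1.$ reads $(a-a)+(-a+a)=-a+a$. As idempotents commute, the left-hand side does not change when $a$ is replaced by $-a$. Thus, $a-a=-a+a$.

Now, put $u:=a^-+b$ and $f:=a^-\circ a$. By the first part and the second axiom, $u\circ u^-=u-u$ and $f=a^--a^-$. Hence $f+u=u$, and so $u\circ u^-=u-(f+u)=u\circ u^-+f$. Multiplying on the left by $u^-$ and using Lemma \ref{le:basic}-$1.$, we get
\begin{align*}
    u^-=u^-\circ\left(u\circ u^-+f\right)=u^--u^-+u^-\circ f=u^-\circ f.
\end{align*}
Therefore, $u^-\circ b=(a\circ u)^-\circ a\circ b$, where $a\circ u=\lambda_a(b)$ by \eqref{lambda}.
\end{proof}

\bigskip

\section{The braid relation for the map associated to a weak brace}\label{sec:braid}

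In this section, we prove the main theorem by computing both sides of the braid relation from a single formula.

\begin{theor}[cf. \cite{CMMS22}, Theorem 11]\label{th:main}
Let $S$ be a weak brace. Then, the map $r$ in \eqref{map} is a solution.
\end{theor}
\begin{proof}
We use $r$ in the form \eqref{form}. Given $a,b,c\in S$, set
\begin{align*}
    p:=\lambda_a(b),\qquad q:=\lambda_a(b\circ c),\qquad w:=\lambda_a\lambda_b(c).
\end{align*}
Since $\lambda_b(c)=-b+b\circ c$, Lemma \ref{le:basic}-$2.$ gives
\begin{align}\label{w}
    w=-p+q=-a\circ b+a\circ b\circ c.
\end{align}
By Lemma \ref{le:basic}-$3.$, we have
\begin{align}\label{absorb}
    p\circ p^-\circ a\circ b=a\circ b
    \qquad\text{and}\qquad
    p\circ p^-\circ q=q,
\end{align}
where the second equality follows from the first because $q=a\circ b\circ c\circ(a\circ b\circ c)^-\circ q$. Furthermore, $p+w=-a+a\circ b-a\circ b+a\circ b\circ c=q$ by Lemma \ref{le:basic}-$1.$, and so
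\begin{align*}
    p^-\circ q=p^-\circ(p+w)
    &=\lambda_{p^-}(-a\circ b+a\circ b\circ c)&&\mbox{by \eqref{lambda} and \eqref{w}}\\
    &=-p^-\circ a\circ b+p^-\circ a\circ b\circ c&&\mbox{by Lemma \ref{le:basic}-$2.$}\\
    &=\lambda_{p^-\circ a\circ b}(c).
\end{align*}
Thus, $r_2$ sends $r_1(a,b,c)=(p,\ p^-\circ a\circ b,\ c)$ to $(p,\ p^-\circ q,\ q^-\circ p\circ p^-\circ a\circ b\circ c)$. By \eqref{absorb}, this means that
\begin{align}\label{key}
    r_2r_1(a,b,c)=\left(p,\ p^-\circ q,\ q^-\circ a\circ b\circ c\right),
\end{align}
for all $a,b,c\in S$.

By \eqref{absorb} and \eqref{w}, $\lambda_p(p^-\circ q)=-p+q=w$ and $r(p,\ p^-\circ q)=(w,\ w^-\circ q)$. Hence,
\begin{align*}
    r_1r_2r_1(a,b,c)=\left(w,\ w^-\circ q,\ q^-\circ a\circ b\circ c\right).
\end{align*}
On the other hand, $r_2(a,b,c)=(a,b',c')$, with $b'=\lambda_b(c)$ and, by Lemma \ref{le:basic}-$3.$, $b'\circ c'=b\circ c$. Then $\lambda_a(b')=w$ and $\lambda_a(b'\circ c')=q$, so \eqref{key} applied to $(a,b',c')$ gives
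\begin{align*}
    r_2r_1r_2(a,b,c)=\left(w,\ w^-\circ q,\ q^-\circ a\circ b\circ c\right).
\end{align*}
The two sides of the braid relation coincide.
\end{proof}

\begin{rem}
The homomorphism properties proved beforehand in \cite[Propositions 7 and 10]{CMMS22} are by-products of the argument. Indeed, \eqref{w} says that $\lambda_a\lambda_b=\lambda_{a\circ b}$, and the third component of \eqref{key} says that $\rho_c\rho_b=\rho_{b\circ c}$.
\end{rem}

\bigskip

\section{Complete regularity of the solution}\label{sec:regular}

In this section, which is not needed for Theorem \ref{th:main}, we show that $r$ commutes with one of its inverses in the full transformation semigroup on $S\times S$.

\medskip

Let $S$ be a weak brace. Since $a-a=-a+a$ by Lemma \ref{le:form}, both axioms \eqref{axioms} remain true when the order of the sum is reversed. This gives the \emph{opposite weak brace} $S^{op}$ of \cite{CMMS22}. By \eqref{form}, its solution is
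\begin{align*}
    r^{op}(a,b)=\left(a\circ b-a,\ (a\circ b-a)^-\circ a\circ b\right).
\end{align*}
As in \cite{CMMS22}, we compare the composites of $r$ and $r^{op}$ with the map
\begin{align*}
    s(a,b):=\left(a\circ b\circ b^-,\ a^-\circ a\circ b\right).
\end{align*}

\begin{theor}[cf. \cite{CMMS22}, Theorem 13]
Let $S$ be a weak brace. Then,
\begin{align*}
    r\,r^{op}=r^{op}\,r=s,\qquad r\,r^{op}\,r=r,\qquad r^{op}\,r\,r^{op}=r^{op},
\end{align*}
and $s$ is a solution. If $S$ is a skew brace, then $r$ is bijective with inverse $r^{op}$.
\end{theor}
\begin{proof}
Write $r(a,b)=(p,v)$, so that $p=\lambda_a(b)$, $v=p^-\circ a\circ b$, and $p\circ v=a\circ b$. The first component of $r^{op}(p,v)$ is
\begin{align*}
    a\circ b-p=a\circ b+\lambda_a(-b)=a\circ(b-b)=a\circ b\circ b^-,
\end{align*}
so the second one is $b\circ b^-\circ a^-\circ a\circ b=a^-\circ a\circ b$. Thus, $r^{op}\,r=s$. Moreover, by Lemma \ref{le:basic}-$3.$,
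\begin{align*}
    s(p,v)=\left(a\circ b\circ(a\circ b)^-\circ p,\ p^-\circ a\circ b\right)=(p,v),
\end{align*}
that is, $s\,r=r$. Since $s$ depends only on $(S,\circ)$, exchanging $S$ and $S^{op}$ gives $r\,r^{op}=s$ and $s\,r^{op}=r^{op}$. This proves the displayed equalities. In a skew brace $s$ is the identity, whence $r^{op}=r^{-1}$.

Finally, let $a,b,c\in S$, $e:=a^-\circ a$, and $f:=c\circ c^-$. Then,
\begin{align*}
    s_2s_1(a,b,c)&=\left(a\circ b\circ b^-,\ e\circ b\circ f,\ b^-\circ e\circ b\circ c\right),\\
    s_1s_2(a,b,c)&=\left(a\circ b\circ f\circ b^-,\ e\circ b\circ f,\ b^-\circ b\circ c\right).
\end{align*}
Apply $s_1$ to the first triple and $s_2$ to the second one. As $b\circ f\circ b^-$ and $b^-\circ e\circ b$ are idempotent and idempotents commute, in both cases we obtain
\begin{align*}
    \left(a\circ b\circ f\circ b^-,\ e\circ b\circ f,\ b^-\circ e\circ b\circ c\right).
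\end{align*}
Hence, $s$ satisfies the braid relation.
\end{proof}

\bigskip

\end{document}
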